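\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{\rotatebox[origin=c]{180}{\textsf{R}}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\true}{\mathtt{true}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\imp}{\;\Rightarrow\;}
\newcommand{\fold}[1]{\langle #1\rangle}
\newcommand{\sol}{{\mathcal S}_{A,B}}

\title{Generalized Craig Interpolation for Stochastic Boolean
Satisfiability by a Change of Quantifier Prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Teige and Fr\"anzle extended Craig interpolation to stochastic Boolean
satisfiability (SSAT), where the conjunction $A\wedge B$ may have models, and
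proved that their generalized interpolants can be read off resolution
derivations. This article gives a short proof of their theorem. The extracted
formula turns out to be a quantification of a single formula lying between
$A\wedge\neg B$ and $A\vee\neg B$, with the local variables of $A$ bound
existentially and those of $B$ universally. It is therefore an interpolant by
monotonicity of quantifiers.

The one lemma on derivations that we need also gives the soundness of SSAT
resolution. The statements on intermediate interpolants and on controlling the
interpolant follow without further induction.
\end{abstract}

\section*{Introduction}

Stochastic Boolean satisfiability (SSAT), which goes back to
Papadimitriou~\cite{Pap85}, asks for the largest probability with which a
propositional formula can be satisfied when some of its variables are chosen
and the others are drawn at random. It can express step-bounded reachability in
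Markov decision processes. For non-probabilistic systems,
McMillan~\cite{McM03} passed from bounded to unbounded verification by means of
Craig interpolants~\cite{Cra57}. These can be extracted from resolution
refutations, as shown by Kraj\'{\i}\v{c}ek~\cite{Kra97} and
Pudl\'ak~\cite{Pud97}; see~\cite{KWW25} for a survey.

Teige and Fr\"anzle~\cite{TF11,TF12} carried this method over to SSAT. They
defined interpolants for pairs $(A,B)$ whose conjunction need not be
unsatisfiable, and they attached Pudl\'ak's rules to \emph{S-resolution}, their
calculus for SSAT~\cite{TF10}. Their main result is that the enhanced calculus
computes a generalized interpolant for every pair, whichever derivation is used
\cite[Lemma~3.4 and Corollary~3.5]{TF12}. Mahdi and Fr\"anzle~\cite{MF14} later
extended the approach to stochastic satisfiability modulo theories.

The proof in~\cite{TF12} maintains two invariants along a derivation. Both
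involve the projection of $A\wedge B$ to the common variables, and both are
checked for three kinds of pivot and two truth values. A further lemma
translates the invariants into the definition of an interpolant. Soundness of
the calculus has an induction of its own, and the variant needed for model
checking is obtained by going through the argument again with other invariants.

In this article, we obtain all these results from one observation:
\emph{the interpolant is computed in the same way as the satisfaction
probability, but for a different quantifier prefix}. A derivation sends each
assignment to one of its leaves, and the annotation of the root results from
applying a prefix to the annotations of these leaves. For the probabilities,
this is soundness. For the interpolants, it gives an identity
$I\equiv\Q^*:F$, and a look at the three kinds of leaves shows that
\[
A\wedge\neg B\imp F\imp A\vee\neg B .
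\]
Applying $\Q^*$ to this line produces the very definition of a generalized
interpolant. No interpolation invariant has to be found or checked at the
resolution steps.

The way we read derivations is classical. Ordered resolution refutations were
identified with ordered decision diagrams by Lov\'asz, Naor, Newman, and
Wigderson~\cite{LNNW95}, and regular ones with read-once branching programs by
Kraj\'{\i}\v{c}ek~\cite{Kra95}; see also~\cite{BL17}. Diagrams that have
satisfying leaves as well are familiar from knowledge
compilation~\cite{HD05,Cap19}. Interpolation has also been related to
two-player games and their strategies~\cite{Kra97,BCMS17,Pud19}. The
definitions, the calculus, and the theorem are due to Teige and Fr\"anzle. What
we add is the identity $I\equiv\Q^*:F$ and the proof based on it, which we have
not seen elsewhere. None of the cited results is used in our proofs.

\paragraph{Structure of the article.}
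Section~\ref{Sec:SSAT} fixes the semantics of SSAT. Section~\ref{Sec:GCI}
recalls generalized interpolants and shows how they arise by quantification.
Section~\ref{Sec:Comp} treats first S-resolution and then its interpolating
version. Section~\ref{Sec:Concl} closes the article.

\section{Stochastic Boolean satisfiability}
\label{Sec:SSAT}

An \emph{SSAT formula} $\Q:\varphi$ consists of a prefix
$\Q=Q_1x_1\ldots Q_nx_n$ and a conjunction $\varphi$ of clauses over
$x_1,\ldots,x_n$. Each $Q_j$ is either $\exists$ or a randomized quantifier
$\R^{q_j}$ with rational $0<q_j<1$. Clauses are sets of literals. As
in~\cite{TF12}, tautological clauses are discarded.

We identify $\true$ with $1$ and $\false$ with $0$, and a formula with the
function it defines. An \emph{assignment} is a word $\tau\in\{0,1\}^i$ that
gives values to $x_1,\ldots,x_i$. It is \emph{total} if $i=n$, and
$\varepsilon$ is the empty assignment. We write $\psi[\tau]$ for the result of
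substituting these values for the free occurrences of the variables in $\psi$.
An assignment \emph{falsifies} a clause if it assigns all variables of the
clause and makes all its literals false. The \emph{level} of a clause is the
largest index of a variable in it, and the empty clause $\emptyset$ has
level~$0$.

\begin{defi}[Fold]
Let $\odot_1,\ldots,\odot_n$ be binary operations on a set $M$. The
\emph{fold} $\fold{f}$ of a function $f:\{0,1\}^n\to M$ agrees with $f$ on
total assignments and satisfies
\begin{equation}\label{Eq:fold}
\fold{f}(\tau)=\fold{f}(\tau1)\odot_j\fold{f}(\tau0)
\qquad\text{for }\tau\in\{0,1\}^{j-1},\ 1\le j\le n .
\end{equation}
\end{defi}

Note that $\fold{f}(\tau)$ depends only on the values of $f$ at the total
extensions of $\tau$. The semantics of SSAT is the fold for the operations
\begin{equation}\label{Eq:probops}
s\odot_j t=
\begin{cases}
\max(s,t) & \text{if } Q_j=\exists,\\
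q_j\,s+(1-q_j)\,t & \text{if } Q_j=\R^{q_j}
\end{cases}
\end{equation}
on $[0,1]$. That is, the \emph{maximum probability of satisfaction} is
$Pr(\Q:\varphi)=\fold{\varphi}(\varepsilon)$, and more generally
$Pr(Q_{i+1}x_{i+1}\ldots Q_nx_n:\varphi[\tau])=\fold{\varphi}(\tau)$ for
$\tau\in\{0,1\}^i$. These operations are \emph{idempotent}, meaning that
$t\odot_j t=t$. In particular, an unsatisfiable formula has probability~$0$.

\section{Generalized Craig interpolants}
\label{Sec:GCI}

Consider an SSAT formula $\Q:(A\wedge B)$. Let $V_{A,B}$ be the set of
\emph{common} variables of $A$ and $B$, and let $V_A$ and $V_B$ be the sets of
variables occurring only in $A$ and only in $B$. Variables of $\Q$ that occur in
neither formula are put into $V_A$. Write $A^\exists=\exists V_A:A$ and
$B^\exists=\exists V_B:B$.

\begin{defi}[Generalized Craig interpolant {\cite[Definition~2.1]{TF12}}]
\label{Def:GCI}
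A propositional formula $I$ is a \emph{generalized Craig interpolant} for
$(A,B)$ if $\Var(I)\subseteq V_{A,B}$ and
\[
A^\exists\wedge\neg B^\exists\imp I\imp A^\exists\vee\neg B^\exists .
\]
\end{defi}

Here and below, a chain of implications asserts that each of them is valid. If
$A\wedge B$ is unsatisfiable, the two bounds reduce to $A^\exists$ and
$\neg B^\exists$, and we recover the classical notion.

Let $\Q^*$ be the prefix obtained from $\Q$, keeping the order, by
\[
\text{binding $V_A$ with $\exists$,\qquad binding $V_B$ with $\forall$,\qquad
and leaving $V_{A,B}$ free.}
\]
Like every Boolean prefix, $\Q^*$ is monotone: if $F\Rightarrow F'$ is valid,
then so is $(\Q^*:F)\Rightarrow(\Q^*:F')$.

\begin{lem}[Splitting the prefix]\label{Lem:Split}
If $G$ has no variable from $V_B$ and $H$ has none from $V_A$, then
\[
\Q^*:(G\diamond H)\;\equiv\;(\exists V_A:G)\diamond(\forall V_B:H)
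\qquad\text{for }\diamond\in\{\wedge,\vee\}.
\]
\end{lem}

\begin{proof}
Move the quantifiers inwards, beginning with the innermost. An existential
variable is absent from the right operand, so its quantifier passes to the left
one. Likewise each universal quantifier passes to the right operand.
\end{proof}

Thus the two bounds in Definition~\ref{Def:GCI} are $\Q^*:(A\wedge\neg B)$ and
$\Q^*:(A\vee\neg B)$.

\section{Computation of generalized Craig interpolants}
\label{Sec:Comp}

We state the two calculi of~\cite{TF12} in turn. Both will be analyzed with
Lemma~\ref{Lem:Unfold}.

\subsection{Resolution for SSAT}

\emph{S-resolution} for $\Q:\varphi$ derives clauses $c^p$ annotated with
numbers $p\in[0,1]$ by three rules.
\begin{itemize}
\item[(R1)] Derive $c^0$ for any clause $c$ of $\varphi$.
\item[(R2)] Derive $c^1$ for any non-tautological clause $c$ over
$\Var(\varphi)$ such that all total assignments falsifying $c$ satisfy
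$\varphi$.
\item[(R3)] From $(c_1\vee\neg x_j)^{p_1}$ and $(c_0\vee x_j)^{p_0}$ derive
$(c_1\vee c_0)^{p_1\odot_j p_0}$, with $\odot_j$ as in~\eqref{Eq:probops},
provided that $c_1\vee c_0$ is non-tautological and has level less than $j$.
\end{itemize}
A derivation is a directed acyclic graph whose root is the derived clause. Its
\emph{leaves} come from (R1) and (R2). Every other node $u$ comes from (R3) and
has a \emph{pivot} $x_j$, a premise $u_1$ containing $\neg x_j$, and a premise
$u_0$ containing $x_j$. By the proviso of (R3), the pivot of a node comes after
all variables of its clause.

\begin{lem}[Unfolding a derivation]\label{Lem:Unfold}
Take a derivation of a clause $c$ of level $i$, and let $\tau\in\{0,1\}^i$
falsify $c$. To each total extension $\sigma$ of $\tau$ one can assign a leaf
$\ell(\sigma)$ whose clause is falsified by $\sigma$, such that the following
holds. Let $\odot_1,\ldots,\odot_n$ be any idempotent operations on a set $M$,
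and let $v$ label the nodes with elements of $M$ so that
$v(u)=v(u_1)\odot_j v(u_0)$ whenever $u$ has pivot $x_j$. Then
\[
v(\mathit{root})=\fold{f}(\tau),\qquad\text{where } f(\sigma)=v(\ell(\sigma)).
\]
\end{lem}

\begin{proof}
We define a node $\ell(\eta)$ for every extension $\eta$ of $\tau$, beginning
with $\ell(\tau)=\mathit{root}$. If $\eta$ has length $j-1<n$ and
$\ell(\eta)=u$, put
\[
\ell(\eta b)=
\begin{cases}
u_b & \text{if $u$ has pivot $x_j$},\\
u & \text{otherwise}
\end{cases}
\qquad (b=0,1).
\]
Throughout, $\eta$ falsifies the clause of $\ell(\eta)$ and leaves its pivot,
if there is one, unassigned. This is true at the root by the proviso of (R3).
It is preserved in the first case because $\eta b$ falsifies the clause of
$u_b$, and the pivot of $u_b$ comes after the variable $x_j$ of that clause. It
is plainly preserved in the second case. So $\ell(\sigma)$ is a leaf falsified
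by $\sigma$ when $\sigma$ is total.

Moreover, $v(\ell(\eta))=v(\ell(\eta1))\odot_j v(\ell(\eta0))$, by the
assumption on $v$ in the first case and by idempotence in the second. This is
recursion~\eqref{Eq:fold}, so $v(\ell(\tau))=\fold{f}(\tau)$.
\end{proof}

\begin{cor}[Soundness of S-resolution]\label{Cor:Sound}
If $c^p$ is derivable, $c$ has level $i$, and $\tau\in\{0,1\}^i$ falsifies $c$,
then $Pr(Q_{i+1}x_{i+1}\ldots Q_nx_n:\varphi[\tau])=p$. In particular, if
$\emptyset^p$ is derivable then $Pr(\Q:\varphi)=p$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{Lem:Unfold} to the operations~\eqref{Eq:probops}, with the
annotations as labels. By (R1) and (R2), a leaf falsified by $\sigma$ has the
annotation $\varphi(\sigma)$. Hence $p=\fold{\varphi}(\tau)$.
\end{proof}

Completeness is the usual passage from a decision tree to a resolution
derivation.

\begin{thm}[Completeness of S-resolution]\label{Thm:Complete}
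The clause $\emptyset^p$ with $p=Pr(\Q:\varphi)$ is derivable.
\end{thm}

\begin{proof}
We find a derivable clause falsified by $\tau$ for every assignment $\tau$,
longest assignments first. A total $\tau$ either falsifies a clause of
$\varphi$, and (R1) applies, or satisfies $\varphi$, and (R2) applies to the
clause of all literals over $\Var(\varphi)$ that are false under $\tau$. For
$\tau$ of length $j-1<n$, take the clauses found for $\tau1$ and $\tau0$. If one
of them omits $x_j$, then $\tau$ falsifies it. Otherwise they are
$c_1\vee\neg x_j$ and $c_0\vee x_j$, where $\tau$ falsifies $c_1\vee c_0$. That
clause is then non-tautological and of level less than $j$, so (R3) derives it.
For $\tau=\varepsilon$ we obtain $\emptyset$, and Corollary~\ref{Cor:Sound}
gives its annotation.
\end{proof}

\subsection{Interpolating resolution for SSAT}

Now let $\varphi=A\wedge B$. \emph{Interpolating S-resolution} derives pairs
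$(c^p,I)$ by attaching a formula $I_u$ to every node $u$ of a derivation.
\begin{itemize}
\item[(I1)] A leaf from (R1) receives $\false$ if its clause is taken from $A$,
and $\true$ if it is taken from $B$.
\item[(I2)] A leaf from (R2) receives an arbitrary formula over $V_{A,B}$.
\item[(I3)] A node $u$ with pivot $x$ receives
\[
I_u=
\begin{cases}
I_{u_1}\vee I_{u_0} & \text{if } x\in V_A,\\
I_{u_1}\wedge I_{u_0} & \text{if } x\in V_B,\\
(\neg x\vee I_{u_1})\wedge(x\vee I_{u_0}) & \text{if } x\in V_{A,B}.
\end{cases}
\]
\end{itemize}
These rules introduce only common variables. The next lemma says exactly what
they compute. The case of most interest is $c=\emptyset$, where
$\tau=\varepsilon$ and all substitutions disappear.

\begin{lem}[The computed formula]\label{Lem:Formula}
Let $(c^p,I)$ be derivable, let $c$ have level $i$, and let
$\tau\in\{0,1\}^i$ falsify $c$. Take $\ell$ from Lemma~\ref{Lem:Unfold}, and
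define a Boolean function $F$ of $x_{i+1},\ldots,x_n$ by
$F(\sigma)=I_{\ell(\sigma)}(\sigma)$, where $\sigma$ ranges over the total
extensions of $\tau$. Then
\[
I[\tau]\;\equiv\;\Q^*:F
\qquad\text{and}\qquad
(A\wedge\neg B)[\tau]\imp F\imp(A\vee\neg B)[\tau].
\]
\end{lem}

\begin{proof}
Fix values $\rho$ for the common variables, consistent with $\tau$, and label
each node $u$ with the bit $I_u(\rho)$. Rule (I3) combines these labels by
\[
s\odot_j t=
\begin{cases}
s\vee t & \text{if } x_j\in V_A,\\
s\wedge t & \text{if } x_j\in V_B,\\
s\text{ or }t,\text{ according as $\rho(x_j)=1$ or $0$,}
& \text{if } x_j\in V_{A,B}.
\end{cases}
\]
These operations are idempotent, so Lemma~\ref{Lem:Unfold} gives
$I(\rho)=\fold{f}(\tau)$ with $f(\sigma)=I_{\ell(\sigma)}(\rho)$. This fold
quantifies the remaining variables of $V_A$ existentially, quantifies those of
$V_B$ universally, and sets the common ones according to $\rho$. Since $f$ and
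$F$ agree on assignments consistent with $\rho$, the result is the value of
$\Q^*:F$ at $\rho$. This proves the equivalence.

As $\sigma$ falsifies the clause of $\ell(\sigma)$, the values at $\sigma$ are
as follows, where $*$ stands for a value we need not know.
\[
\begin{array}{l|cc|ccc}
\text{origin of }\ell(\sigma) & A & B & A\wedge\neg B & F & A\vee\neg B\\
\hline
\text{clause of }A & 0 & * & 0 & 0 & *\\
\text{clause of }B & * & 0 & * & 1 & 1\\
\text{rule (R2)}   & 1 & 1 & 0 & * & 1
\end{array}
\]
In each row the last three entries are non-decreasing, which proves the
implications.
\end{proof}

The main theorem follows. Part~(1) is Corollary~3.5 of~\cite{TF12}, and
part~(2) is Lemma~3.4 of that article. As there, $\sol$ denotes the projection
$\exists V_A\,\exists V_B:(A\wedge B)$, which is equivalent to
$A^\exists\wedge B^\exists$.

\begin{thm}[Computing generalized Craig interpolants]\label{Thm:Main}
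Let $\Q:(A\wedge B)$ be any SSAT formula.
\begin{enumerate}
\item[(1)] Some pair $(\emptyset^p,I)$ is derivable. For every such pair, $I$
is a generalized Craig interpolant for $(A,B)$, and $p=Pr(\Q:(A\wedge B))$.
\item[(2)] Let $(c^p,I)$ be derivable, let $c$ have level $i$, and let
$\tau\in\{0,1\}^i$ falsify $c$. Then $\Var(I)\subseteq V_{A,B}$, and both
$(A\wedge\neg\sol\wedge\neg I)[\tau]$ and $(I\wedge B\wedge\neg\sol)[\tau]$ are
unsatisfiable. Hence both have probability $0$ under
$Q_{i+1}x_{i+1}\ldots Q_nx_n$.
\end{enumerate}
\end{thm}

\begin{proof}
For $(c^p,I)$ and $\tau$ as in (2), apply $\Q^*$ to the implications of
Lemma~\ref{Lem:Formula}. By monotonicity and Lemma~\ref{Lem:Split},
\begin{equation}\label{Eq:main}
(\exists V_A:A[\tau])\wedge\neg(\exists V_B:B[\tau])
\imp I[\tau]\imp
(\exists V_A:A[\tau])\vee\neg(\exists V_B:B[\tau]).
\end{equation}
For $c=\emptyset$ this is Definition~\ref{Def:GCI}. The rest of (1) is
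Theorem~\ref{Thm:Complete} and Corollary~\ref{Cor:Sound}, since every
derivation can be annotated by (I1)--(I3).

For (2), note that
$A[\tau]\Rightarrow(\exists V_A:A[\tau])\Rightarrow A^\exists[\tau]$, and
likewise for $B$. So \eqref{Eq:main} yields
\[
(A\wedge\neg B^\exists)[\tau]\imp I[\tau]\imp(A^\exists\vee\neg B)[\tau].
\]
These are the two claims, because $A\wedge\neg\sol\equiv A\wedge\neg B^\exists$
and $B\wedge\neg\sol\equiv B\wedge\neg A^\exists$.
\end{proof}

The applications to reachability and region stability in
\cite[Section~4]{TF12} rely on a particular choice in (I2). Its effect can be
read from the same table. The cases $J=\true$ and $J=\false$ below make up
Corollary~3.6 of~\cite{TF12}.

\begin{cor}[Controlling the interpolant]\label{Cor:Control}
Suppose that $(\emptyset^p,I)$ is derived using the same formula $J$ in every
application of (I2). Then
\[
A^\exists\wedge J\imp I\imp J\vee\neg B^\exists .
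\]
In particular, $Pr(\Q:(A\wedge\neg I))=0$ if $J=\true$, and
$Pr(\Q:(I\wedge B))=0$ if $J=\false$.
\end{cor}

\begin{proof}
In the last row of the table we now have $F=J$. Hence
$A\wedge J\Rightarrow F\Rightarrow J\vee\neg B$ holds in all three rows. Apply
$\Q^*$ and Lemma~\ref{Lem:Split}.
\end{proof}

\paragraph{Example.}
We revisit the example of \cite[Section~3.2]{TF12}, in which
$\Q=\R^{0.8}a\ \exists x\ \R^{0.5}y\ \R^{0.3}b$, $A=y\wedge(a\vee\neg x)$, and
$B=x\wedge(\neg y\vee b)$. Rule (R2) gives
$(\neg a\vee\neg x\vee\neg y\vee\neg b)^1$, to which we attach $J$. Resolving
it with $(\neg y\vee b)$, $(y)$, and $(x)$ in turn gives $(\neg a)^{0.15}$.
Resolving $(a\vee\neg x)$ with $(x)$ gives $(a)^0$, and a last step gives
$\emptyset^{0.12}$. Following each assignment to its leaf, we find
\[
F\;\equiv\;\neg x\vee\bigl(a\wedge y\wedge(\neg b\vee J)\bigr).
\]
Here $\Q^*=\exists a\,\forall b$, so the interpolant is
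$\exists a\,\forall b:F\equiv\neg x\vee(y\wedge J)$, in agreement
with~\cite{TF12}. The function $F$ serves only the analysis, and the calculus
never has to construct it.

\section{Conclusion and future work}
\label{Sec:Concl}

We have proved the interpolation theorem of Teige and Fr\"anzle for every SSAT
formula, every derivation, and every choice in rule (I2), along with the
soundness and completeness of the calculus. A single derivation evaluates two
prefixes. With $\Q$ it gives the satisfaction probability, and with $\Q^*$ it
gives the interpolant.

The argument depends on the order in which S-resolution eliminates variables,
and it does not replace the classical proof for unrestricted resolution. On the
other hand, Lemma~\ref{Lem:Unfold} asks nothing of the operations except
idempotence. It may therefore be worth examining whether interpolation for
stochastic satisfiability modulo theories can be treated in the same way.

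\begin{thebibliography}{LNNW95}

\bibitem[BCMS17]{BCMS17}
O.~Beyersdorff, L.~Chew, M.~Mahajan, and A.~Shukla.
Feasible interpolation for QBF resolution calculi.
\emph{Logical Methods in Computer Science}, 13(2:7), 2017.

\bibitem[BL17]{BL17}
P.~Beame and V.~Liew.
Towards verifying nonlinear integer arithmetic.
arXiv:1705.04302, 2017.

\bibitem[Cap19]{Cap19}
F.~Capelli.
Knowledge compilation languages as proof systems.
arXiv:1903.04039, 2019.

\bibitem[Cra57]{Cra57}
W.~Craig.
Linear reasoning. A new form of the Herbrand-Gentzen theorem.
\emph{Journal of Symbolic Logic}, 22(3):250--268, 1957.

\bibitem[HD05]{HD05}
J.~Huang and A.~Darwiche.
DPLL with a trace: From SAT to knowledge compilation.
In \emph{IJCAI 2005}, pages 156--162, 2005.

\bibitem[Kra95]{Kra95}
J.~Kraj\'{\i}\v{c}ek.
\emph{Bounded Arithmetic, Propositional Logic, and Complexity Theory}.
Cambridge University Press, 1995.

\bibitem[Kra97]{Kra97}
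J.~Kraj\'{\i}\v{c}ek.
Interpolation theorems, lower bounds for proof systems, and independence
results for bounded arithmetic.
\emph{Journal of Symbolic Logic}, 62(2):457--486, 1997.

\bibitem[KWW25]{KWW25}
P.~Koopmann, C.~Wernhard, and F.~Wolter.
Interpolation in classical propositional logic.
arXiv:2508.11449, 2025.

\bibitem[LNNW95]{LNNW95}
L.~Lov\'asz, M.~Naor, I.~Newman, and A.~Wigderson.
Search problems in the decision tree model.
\emph{SIAM Journal on Discrete Mathematics}, 8(1):119--132, 1995.

\bibitem[McM03]{McM03}
K.~L. McMillan.
Interpolation and SAT-based model checking.
In \emph{CAV 2003}, LNCS 2725, pages 1--13. Springer, 2003.

\bibitem[MF14]{MF14}
A.~Mahdi and M.~Fr\"anzle.
Generalized Craig interpolation for stochastic satisfiability modulo theory
problems.
In \emph{Reachability Problems (RP 2014)}, LNCS. Springer, 2014.

\bibitem[Pap85]{Pap85}
C.~H. Papadimitriou.
Games against nature.
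\emph{Journal of Computer and System Sciences}, 31(2):288--301, 1985.

\bibitem[Pud97]{Pud97}
P.~Pudl\'ak.
Lower bounds for resolution and cutting plane proofs and monotone computations.
\emph{Journal of Symbolic Logic}, 62(3):981--998, 1997.

\bibitem[Pud19]{Pud19}
P.~Pudl\'ak.
The canonical pairs of bounded depth Frege systems.
arXiv:1912.03013, 2019.

\bibitem[TF10]{TF10}
T.~Teige and M.~Fr\"anzle.
Resolution for stochastic Boolean satisfiability.
In \emph{LPAR-17}, LNCS 6397, pages 625--639. Springer, 2010.

\bibitem[TF11]{TF11}
T.~Teige and M.~Fr\"anzle.
Generalized Craig interpolation for stochastic Boolean satisfiability problems.
In \emph{TACAS 2011}, LNCS, pages 158--172. Springer, 2011.

\bibitem[TF12]{TF12}
T.~Teige and M.~Fr\"anzle.
Generalized Craig interpolation for stochastic Boolean satisfiability problems
with applications to probabilistic state reachability and region stability.
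\emph{Logical Methods in Computer Science}, 8(2:16):1--32, 2012.
arXiv:1206.4444.

\end{thebibliography}

\end{document}
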